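\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Gluon poles, gauge invariance and the twist-3 hadron tensor\\ in arbitrary hard processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the tree-level twist-3 hadron tensor of a hard process with any number of coloured
particles through on-shell amplitudes, and show that it is the same in all contour gauges.
We apply the result to direct photon, Drell-Yan and photon pair production with a transversely
polarized hadron.
\end{abstract}

\section{Introduction}

We study the twist-3 hadron tensor of an arbitrary tree-level hard process. We show that the
complete contribution of the twist-3 distributions of one incoming hadron is fixed by on-shell
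amplitudes, each containing a single parton of that hadron. The result is given by
Eqns.~(\ref{Cg}), (\ref{Cq}), (\ref{E}) and (\ref{W}). It holds for any number of hard particles,
with any polarizations and masses. It includes the quark-gluon and three-gluon correlators, with
both their pole and their principal-value terms. It is manifestly gauge invariant and does not
depend on the boundary condition for the gluon field.

Anikin and Teryaev \cite{AT,AT10} considered two processes, direct photon and Drell-Yan
production. They found that initial and final state interactions require different prescriptions
for the gluon pole, and interpreted this as a soft breaking of universality. They also argued
that diagrams without a pole double the single spin asymmetry (SSA). We derive the two
prescriptions for every process in one fixed gauge. They turn out to multiply the same
correlator, and the doubling does not occur.

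The earlier general results cover parts of the hadron tensor. Koike and Tanaka \cite{KT} reduced
the soft-gluon pole of $2\to2$ subprocesses to a derivative of the Born cross section, and this
was extended to three-gluon correlators in \cite{KTY}. Hard and soft-fermion poles have been
computed process by process \cite{EKT,KTo,KK,KKMP}. The method that keeps the principal values
together with the poles was only recently extended to simultaneous initial and final state
interactions. Chen and Yoshida \cite{CY} did this by sorting the diagrams of $gq\to qg$ into
subsets with separate Ward identities. Our formula makes this separation in closed form.

Subleading collinear limits of amplitudes were studied in \cite{ST,CES,DS}. The closest work is
that of Czakon, Eschment and Schellenberger \cite{CES}. In massless QCD they decomposed the
amplitude with two collinear partons into soft terms and residues in the momentum fraction, and
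the partial-fraction form of (\ref{Cg}) is due to them. We add the massive legs, and the
prescriptions and boundary terms that are needed to obtain a hadron tensor. We also find an
on-shell expression for the constant in the quark-antiquark amplitude, which was not given in
\cite{CES}. Our treatment of large momentum fractions follows the ideas of \cite{BCFW,AHK}, and the
soft expansion is that of Low, Burnett and Kroll \cite{LBK}.

For direct photon production we reproduce the known gluon pole, but find the opposite sign for
one term of the published soft-fermion pole. For the Drell-Yan process we recover the result of
\cite{ZM,MZ}. For photon pairs we obtain an asymmetry whose chiral-even part comes from the
soft-fermion pole alone.

\section{Hard process with any number of partons}

We consider the process
\begin{equation}
h(p,S)+b(k')\to\text{hard particles}+X ,
\end{equation}
where $b$ is a lepton or a parton of a second hadron. The leg $b$ and the outgoing partons are on
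shell, and may be folded with twist-2 distribution and fragmentation functions. The partons of
$h$ are massless, while other quarks may be massive. Colourless particles may attach to quark
lines through renormalizable vertices, but are not exchanged between coloured lines. We use the
standard collinear expansion \cite{EFP}. The partons of $h$ then act as external fields, and
their ordering in the hadron matrix element is immaterial \cite{Jaffe}.

Let $p^2=n^2=0$ and $p\cdot n=1$. Let $e_\alpha$, $\alpha=1,2$, be transverse unit vectors, and
write $V^\alpha=-e_\alpha\cdot V$. All hard legs are assigned outgoing momenta $p_j$, so that
$p_b=-k'$. For a set $I$ of legs we define
\begin{equation}
P=\sum_j p_j,\quad x=n\cdot P,\quad P_I=\sum_{j\in I}p_j,\quad
\eta_I=\sgn(p\cdot P_I),\quad v_j^\alpha=\frac{p_j^\alpha}{p\cdot p_j}.
\end{equation}
Thus $\eta_j=+1$ in the final state and $\eta_j=-1$ in the initial state. The kinematics is
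generic. This means that $p\cdot P_I\ne0$ for every non-empty proper subset, that no internal Born
line is on shell, and that no two propagators of one diagram have the same pole. We assume that
the correlators built from the field strength are H\"older continuous at the poles, and that
their first derivatives are so at the gluon poles.

The fields of $h$ are taken in the gauge $n\cdot A=0$, with $D=\partial-igA$. We leave the boundary
condition arbitrary, so all contour gauges of \cite{AT} are included. To twist-3 accuracy the
fields depend on $\lambda=p\cdot\xi$ and, to first order, on $\xi_\perp$. Their modes are defined by
$\Psi(\lambda)=\int dz\,e^{-iz\lambda}\Psi(z)$. The independent fields are
\begin{equation}
\Psi=(\chi,\chi^\dagger,G^\alpha),\qquad \psi_+=u_h\chi_h,\qquad
G^\alpha=iF^\alpha,\qquad F^\alpha=\partial_\lambda A^\alpha ,
\end{equation}
where $\slashed p u_h=0$ and $\bar u_h\slashed n u_{h'}=2\delta_{hh'}$. Note that $G(z)=zA(z)$.
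With $A=A^\alpha e_\alpha+n\varphi$ and $\Pi_\perp=iD_\perp$, the equations of motion give the
remaining components at total fraction $x$:
\begin{equation}
\label{eom}
\psi_-=\frac{\slashed\Pi_\perp\slashed n}{2x}\,\psi_+ ,\qquad
\varphi^a=\frac{(\Pi^\alpha G^\alpha)^a-2g\,\chi^\dagger t^a\chi}{x^2}.
\end{equation}
The terms linear in the fields define the Born amplitude $M$, which is the coefficient of $\Psi$:
\begin{equation}
M=\Gamma\,U(P),\qquad U_q=\Big(1+\frac{\slashed P_\perp\slashed n}{2x}\Big)u,\qquad
U_g^\beta=\frac1x\Big(e_\beta+\frac{P^\beta}{x}\,n\Big).
\end{equation}
Here $\Gamma$ is the sum of Born diagrams with the parton of $h$ amputated. Colour conservation
reads $\sum_jT_j^cM=Mt^c$, where $T_j^c$ acts on leg $j$ and $t^c$ on the parton of $h$. The
quadratic terms in (\ref{eom}) give the \emph{contact} diagrams, in which two partons of $h$ merge
into one line. The non-standard Drell-Yan diagram of \cite{AT} is of this kind.

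The amplitude is needed with at most two fields, or with one field and one transverse derivative.
The equations of motion other than (\ref{eom}) have sources with at least three such factors.
The external fields therefore solve all field equations to the required order, and the gauge of
the hard gluons may be chosen freely. We take the light-cone gauge with vector $p$. All
polarization vectors and propagators of hard gluons are then orthogonal to $p$.

We write the two-parton amplitude as $\int dz\,C_{rs}(z)\Psi_r(z)\Psi_s(x-z)$. The pairs are
$rs=gq$, $g\bar q$, $\bar qq$ and $gg$, the last with a factor $1/2$. At fixed hard momenta
$C_{rs}$ is a rational function of $z$, because $z$ flows only along the chain of lines joining $r$
to $s$. We determine it from its poles and its behaviour at infinity.

A line of the chain, of mass $m_I$, separates a set $I$ on the side of $r$ from its complement
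$\bar I$. Its denominator is $(P_I-zp)^2-m_I^2+i0$. On shell its numerator is a sum over physical
states, so the pole is
\begin{equation}
\label{res}
\frac{R_I}{z-z_I-i\eta_I0},\qquad z_I=\frac{P_I^2-m_I^2}{2p\cdot P_I},\qquad
R_I=\sum_{\rm states}\frac{M_r(I)\,M_s(\bar I)}{2p\cdot P_I}.
\end{equation}
The factors are on-shell amplitudes, normalized like $M$, with fractions $z_I$ and $x-z_I$ and
with the usual fermion signs. The values $z_I=0,x$ occur only when $I$ or $\bar I$ is a single leg.
If this leg meets a quark of $h$, we have a soft-fermion pole and (\ref{res}) still applies. If it
meets a gluon of $h$, we have a gluon pole. A prime on $\sum_I$ will indicate that the gluon
poles are omitted.

We now turn to the gluon pole at $z=0$. Leg $j$ becomes free at $\lambda\to\eta_j\infty$, where
the potential is the pure gauge $A_j\equiv A(\eta_j\infty)$. Its asymptotic state carries the
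gauge transformation that removes $A_j$, which is the transverse link of \cite{BJY}. This has
two effects. The leg enters the hard diagram with $p_j$ shifted by $-gT_jA_j$, and it propagates
in the field $A-A_j=-\int_\lambda^{\eta_j\infty}d\mu\,F(\mu)$. For any boundary condition,
\begin{equation}
\label{presc}
(A-A_j)^\alpha(z)=\frac{G^\alpha(z)}{z-i\eta_j0}.
\end{equation}
These are the two prescriptions of \cite{AT}. They arise here within a single gauge.

The wave function of the leg in this field is the Volkov solution \cite{Volkov}. To first order,
a mode $z$ replaces $p_j$ by $p_j-zp$ in $\Gamma U$ and supplies the factor
$gT_j[-v_j^\alpha/(z-i\eta_j0)+\Sigma_j^\alpha]$. Here $\Sigma_j^\alpha$ is the spin part of the null
rotation
\begin{equation}
\label{null}
\delta_j^\alpha V=\frac{e_\alpha\,(p\cdot V)-p\,(e_\alpha\cdot V)}{p\cdot p_j},\qquad
\delta_j^\alpha p_j=e_\alpha+v_j^\alpha p .
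\end{equation}
For an outgoing quark $\Sigma_j^\alpha\bar u=-\bar u\,\slashed e_\alpha\slashed p/(2p\cdot p_j)$, and
for a gluon $\Sigma_j^\alpha\varepsilon=\delta_j^\alpha\varepsilon$. The full generator on leg $j$ is
\begin{equation}
\D_j^\alpha=\partial_j^\alpha+v_j^\alpha\,p\cdot\frac{\partial}{\partial p_j}+\Sigma_j^\alpha ,\qquad
\partial_j^\alpha=\frac{\partial}{\partial p_j^\alpha},
\end{equation}
where $P=\sum_jp_j$ varies along with $p_j$. Since $\delta_j^\alpha p_j$ is orthogonal to both
$p_j$ and $p$, the operator $\D_j^\alpha$ preserves $p_j^2$ and, at $P=xp$, also $P^2$. Hence
$\D_j^\alpha M$ is a derivative of the \emph{on-shell} Born amplitude.

Expanding in $z$, the insertion on leg $j$ is
\begin{equation}
\label{X}
Z_j^\alpha(z)=gT_j\Big[-\frac{v_j^\alpha}{z-i\eta_j0}+\D_j^\alpha-\partial_j^\alpha\Big]M+O(z).
\end{equation}
All other diagrams, including the contact one, sum to a function $Y^\alpha(z)$ that is regular at
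$z=0$. A constant potential only replaces each momentum $P_I$ by the kinetic momentum
$P_I+g\sum_{j\in I}T_jA$. This is true in the propagators and vertices and, by (\ref{eom}), in $U$.
Therefore $Y^\alpha(0)=g\sum_jT_j\partial_j^\alpha M$. The terms linear in the soft potential are
\begin{equation}
\label{collect}
\int dz\Big[\sum_jZ_j^\alpha(z)\,(A-A_j)^\alpha(z)+Y^\alpha(z)A^\alpha(z)\Big]\Psi(x-z)
-g\sum_jT_jA_j^\alpha\,\partial_j^\alpha(M\Psi).
\end{equation}

In the last term, the part in which the derivative acts on $M$ combines with $Y(0)A$ into
$g\sum_jT_j\partial_jM\,(A-A_j)$. This cancels the term $-\partial_j$ in (\ref{X}). The $O(z)$
terms of $Z_j$ and the difference $Y(z)-Y(0)$ multiply $zA=z(A-A_j)=G$, so they give regular
contributions to $C$. Using (\ref{presc}), we obtain the singular part of $C_{gs}$,
\begin{equation}
\label{S}
\mathcal S_s^{c\alpha}(z)=g\sum_jT_j^c\Big[-\frac{v_j^\alpha}{(z-i\eta_j0)^2}
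+\frac{\D_j^\alpha}{z-i\eta_j0}\Big]M_s ,
\end{equation}
and one leftover boundary term,
\begin{equation}
\label{bdry}
-g\sum_jT_j^cM\,A_j^{c\alpha}\,\frac{\partial\Psi(x,P_\perp)}{\partial P^\alpha}.
\end{equation}
For two gluons the same argument applies near $z=x$. The two equal boundary terms then compensate
the factor $1/2$.

Next we let $z\to\infty$. The $z$-dependent part of a three-gluon vertex contains $p$ contracted
with one of its three legs. All these legs are orthogonal to $p$, so no vertex depends on $z$.
The quark and gluon propagators of the chain have finite limits, proportional to
\begin{equation}
\label{lim}
\frac{\slashed p}{2p\cdot P_I}\qquad\text{and}\qquad\frac{p_\mu p_\nu}{(p\cdot P_I)^2}.
\end{equation}
Every non-contact diagram is thus bounded as a coefficient of $\chi$ and $A$. Passing from $A$ to
$G$ gives a factor $O(1/z)$ for each gluon of $h$. The $gq$ contact term is independent of $z$ as a
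coefficient of $A\chi$, so $C_{gq}=O(1/z)$. For two gluons with indices $(c\alpha)$ and $(d\beta)$,
Eqn.~(\ref{eom}) gives
\begin{equation}
\label{ggcontact}
C_{gg}^{c\alpha,d\beta}(z)=E^a(t^c)_{ad}\,\delta^{\alpha\beta}\,\frac{x-2z}{z(x-z)}+O(z^{-2}),\qquad
E^a\equiv\frac{g\,\Gamma^a\cdot n}{x^2},
\end{equation}
with $(t^c)_{ad}=-if^{cad}$. Both coefficients vanish at infinity, so they equal the sums of
their pole terms:
\begin{equation}
\label{Cg}
\begin{aligned}
C_{gq}^{c\alpha}(z)&=\mathcal S_q^{c\alpha}(z)+{\sum_I}'\frac{R_I}{z-z_I-i\eta_I0},\\
C_{gg}^{c\alpha,d\beta}(z)&=\mathcal S^{c\alpha}_{d\beta}(z)+\mathcal S^{d\beta}_{c\alpha}(x-z)
+{\sum_I}'\frac{R_I}{z-z_I-i\eta_I0}.
\end{aligned}
\end{equation}
The coefficient $C_{g\bar q}$ has the same form as $C_{gq}$.

For the pair $\bar qq$ we need a sharper estimate. We follow the chain from the quark spinor $u$,
using the limits (\ref{lim}). If the chain turns into a gluon, the limit vanishes because
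$\slashed pu=0$. It also vanishes after a scalar vertex. If the quark absorbs a vector or axial
current $J$, we use $\slashed p\slashed Ju=2(p\cdot J)u$. The spinor is thus reproduced, with a
factor $p\cdot J$ that vanishes for gluonic currents. The last vertex also gives
$\bar u\slashed Ju\propto p\cdot J$.

A non-contact diagram therefore survives at infinity only if all its insertions are colourless.
The pair is then a colour singlet, which cannot interfere with the single gluon of the conjugate
amplitude. For the octet only the contact term of (\ref{eom}) remains, and
\begin{equation}
\label{Cq}
C_{\bar qq}(z)=\sum_I\frac{R_I}{z-z_I-i\eta_I0}-2E^at^a\delta_{hh'} .
\end{equation}
The same constant $E^a$ appears in (\ref{ggcontact}). Comparing the $1/z$ terms of
(\ref{ggcontact}) and (\ref{Cg}), we find
\begin{equation*}
g\sum_j\big(T_j^c\D_j^\alpha M_{d\beta}-T_j^d\D_j^\beta M_{c\alpha}\big)
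+{\sum_I}'R_I^{c\alpha,d\beta}=2\delta^{\alpha\beta}E^a(t^c)_{ad}.
\end{equation*}
Contraction with $\delta^{\alpha\beta}(t^c)_{da}$ expresses it through on-shell gluon amplitudes:
\begin{equation}
\label{E}
E^a=\frac1{4N_c}\Big[2g\sum_jT_j^c\D_j^\alpha M_{d\alpha}+{\sum_I}'R_I^{c\alpha,d\alpha}\Big](t^c)_{da}.
\end{equation}

The same estimate applies to the pair $gq$ if all colourless currents obey $p\cdot J=0$, as can be
arranged for photons. The sum of the residues of $C_{gq}$ then equals the contact term
$g\,\Gamma\slashed e_\alpha\slashed n\,t^cu/(2x)$. This vanishes when the gluon and the quark have
helicities of the same sign, and we obtain the sum rule
\begin{equation}
\label{SR}
g\sum_jT_j\D_jM+{\sum_I}'R_I=0\qquad\text{(equal helicities)}.
\end{equation}

\section{Hadron tensor and gauge invariance}

Let $\mathcal O$ be the sum of $M\Psi$, the two-parton amplitudes and the boundary term
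(\ref{bdry}). With $d\Omega=\prod_{j\ne b}d^3p_j/[(2\pi)^32E_j]$, the cross section is
\begin{equation}
d\sigma=\frac{(2\pi)^4\,\W\,d\Omega}{4p\cdot k'},\qquad
\W=\int\frac{d^4\xi}{(2\pi)^4}\,e^{-iP\cdot\xi}\,
\langle p,S|\mathcal O^\dagger(\xi)\mathcal O(0)|p,S\rangle .
\end{equation}
We introduce the correlators
\begin{align}
\Phi(x)&=\int\frac{d\lambda}{2\pi}\,e^{-i\lambda x}\langle\Psi^\dagger(\lambda n)\Psi(0)\rangle,
\nonumber\\
\Phi_D^\alpha(x)&=\int\frac{d\lambda}{2\pi}\,e^{-i\lambda x}\Big\langle\Psi^\dagger(\lambda n)
\Big[\Pi^\alpha+\frac g2\int d\mu\,\sgn(\mu)F^\alpha(\mu n)\Big]\Psi(0)\Big\rangle,
\label{corr}\\
\Phi_{rs}(x,z)&=\int\frac{d\lambda\,d\mu}{(2\pi)^2}\,e^{-i\lambda x+i\mu z}
\langle\Psi^\dagger(\lambda n)\Psi_r(\mu n)\Psi_s(0)\rangle,
\qquad \Phi_{gs}\equiv i\Phi_F .\nonumber
\end{align}
They are matrices in helicity and colour. Straight Wilson lines along $n$, equal to unity in our
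gauge, are understood. All of them are gauge invariant and process independent.

We now expand $\mathcal O^\dagger(\xi)$ to first order in $\xi_\perp$. In position space the
boundary term (\ref{bdry}) is the first order of the phase $\exp(-ig\sum_jT_jA_j\cdot\xi)$. It
therefore adds $g\sum_jT_jA_j$ to the transverse momentum $i\partial_\perp$ of the parton. The
boundary values are
\begin{equation}
A_j=A(\lambda=0)+\frac12\int d\mu\,\sgn(\mu)F(\mu)+\frac{\eta_j}2\int d\mu\,F(\mu).
\end{equation}
By colour conservation, the first two terms combine with $i\partial_\perp$ into the operator of
$\Phi_D$. The third gives $\pi\eta_j\Phi_F(x,0)$. We arrive at our main result:
\begin{equation}
\label{W}
\begin{aligned}
\W={}&\int dx\,\delta^4(P-xp)\Big\{M^\dagger M\,\Phi(x)
+2\,\mathrm{Re}\sum_{rs}\int dz\,M^\dagger C_{rs}(z)\,\Phi_{rs}(x,z)\Big\}\\
&-\int dx\,\frac{\partial\,\delta^4(P-xp)}{\partial P^\alpha}
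\Big\{M^\dagger M\,\Phi_D^\alpha(x)+\pi g\sum_j\eta_j\,M^\dagger T_j^cM\,\Phi_F^{c\alpha}(x,0)\Big\}.
\end{aligned}
\end{equation}
The coefficients $C_{rs}$ are those of (\ref{Cg}), (\ref{Cq}) and (\ref{E}), and the pair $gg$
carries its factor $1/2$.

The boundary condition has dropped out of (\ref{W}). Every hard factor is built from on-shell
amplitudes and their derivatives along the mass shell. The QED and QCD Ward identities for the
hard legs therefore hold for each pole separately. Initial and final state interactions differ
only by the signs $\eta_j$ in the hard factors, and they involve the same correlators
(\ref{corr}).

For real couplings, the principal values, the constant and $\Phi_D$ give the naively T-even
observables, such as $A_{LT}$. The delta-function terms give the SSA \cite{ET,QS}. The poles
(\ref{res}) contribute
\begin{equation}
\label{Wpole}
\W_{\rm hard+fermion}=-2\pi\int dx\,\delta^4(P-xp)\sum_{rs}{\sum_I}'\eta_I\,
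\mathrm{Im}\big[M^\dagger R_I\,\Phi_{rs}(x,z_I)\big].
\end{equation}
The delta-function part of (\ref{S}) is
$i\pi g\sum_j\eta_jT_j[v_j\delta'(z)+\D_j\delta(z)]M$. Hermiticity gives
$\Phi_F(x,z)^\dagger=\Phi_F(x-z,-z)$, so that
$\partial_z\Phi_F+{\rm h.c.}=-\partial_x\Phi_F$ at $z=0$. The first line of (\ref{W}) thus
contains, in braces,
\begin{equation*}
-\pi g\sum_j\eta_j\big[v_j^\alpha\,M^\dagger T_j^cM\,\partial_x\Phi_F^{c\alpha}(x,0)
+\D_j^\alpha(M^\dagger T_j^cM)\,\Phi_F^{c\alpha}(x,0)\big].
\end{equation*}
Since $\D_j^\alpha x=v_j^\alpha$, the last term of (\ref{W}) completes this to a total derivative:
\begin{equation}
\label{SGP}
\W_{\rm gluon}=-\sum_j\eta_j\,\D_j^\alpha X_j^\alpha,\qquad
X_j^\alpha=\pi g\int dx\,\delta^4(P-xp)\,M^\dagger T_j^cM\,\Phi_F^{c\alpha}(x,0).
\end{equation}
This extends the formulae of \cite{KT,KTY} to any number of legs, for quarks and gluons alike.
Each leg receives a transverse impulse from the colour field, as in the picture of \cite{Burkardt}.
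The diagrams without a pole, which double the result in \cite{AT}, are contained in $Y$. They do
acquire a term $\delta(z)$ in a contour gauge. This term is cancelled by the boundary terms in
(\ref{collect}), and no contribution beyond (\ref{SGP}) is left.

The derivatives of the amplitude can be removed from (\ref{SGP}). The operator
$\sum_j(p\cdot p_j)\D_j$, summed over all hard legs, is a Lorentz transformation that fixes $p$ and
$u$ and changes $e_\beta$ only by a multiple of $p$. It therefore annihilates $X_b$. On $X_b$ we may
thus replace $\D_b$ by $\sum_{j\ne b}\zeta_j\D_j$, where $\zeta_j=p\cdot p_j/p\cdot k'$. Each $\D_j$
preserves the phase-space measure. For a smooth observable $O$ of the outgoing momenta,
integration by parts gives
\begin{equation}
\label{obs}
\sigma_{\rm gluon}[O]=\frac{(2\pi)^4}{4p\cdot k'}\int d\Omega\,
\sum_{j\ne b}\big(X_j^\alpha-\zeta_jX_b^\alpha\big)\,\D_j^\alpha O .
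\end{equation}
The gluon-pole asymmetry of any such observable is therefore a weighted average over Born events.

\section{Direct photon production}

We apply these results to
\begin{equation}
N^\uparrow(p)+N(p')\to\gamma(q)+X ,
\end{equation}
taking $n\propto p'$, so that $v_b=0$. From here on we keep only the chiral-even quark
correlators of the polarized nucleon. Let $f(x)$ be the quark density, and define
\begin{equation}
\kappa^\alpha(x)=\frac g2\int d\mu\int\frac{d\lambda}{2\pi}\,e^{-i\lambda x}
\langle\chi^\dagger(\lambda n)F^\alpha(\mu n)\chi(0)\rangle,\qquad
w_j=\frac{\tr(M^\dagger T_j^cMt^c)}{C_F\tr(M^\dagger M)} .
\end{equation}
The vector $\kappa$ is proportional to $\epsilon^{\alpha\beta}S^\beta$ times the Qiu-Sterman function.
The quantity $X_j$ is the Born expression with $f$ replaced by $w_j\kappa$. In the channel
$qg\to\gamma q$, let $f$ also label the outgoing quark leg. Colour conservation gives
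$w_b=N_c^2/(N_c^2-1)$ and $w_f=-1/(N_c^2-1)$.

Let $\hat s=2xp\cdot k'$, $\hat t=-2xp\cdot q$ and $\hat u=-2k'\cdot q$. The Born spectrum is
proportional to
\begin{equation}
\label{born}
\int\frac{dx}x\,\delta(\hat s+\hat t+\hat u)\,f(x)H=\frac{f(x)H}{-\hat u},\qquad
H=-\frac{\hat s}{\hat t}-\frac{\hat t}{\hat s}.
\end{equation}
The outgoing quark is integrated over, so its term in (\ref{SGP}) drops out. What remains is
$\D_b^\alpha=-\partial/\partial k'^\alpha$. This derivative leaves $H$ unchanged, while
$\partial\hat u/\partial k'^\alpha=2q^\alpha$ and $x\propto\hat u$. The gluon pole therefore replaces
$fH$ in (\ref{born}) by
\begin{equation}
\label{dpSGP}
\frac{2w_b\,H}{\hat u}\;q^\alpha\Big[\kappa^\alpha(x)-x\frac{d\kappa^\alpha(x)}{dx}\Big].
\end{equation}
For $q\bar q\to\gamma g$ the same formula holds with $w_b=-1/(N_c^2-1)$ and the corresponding
$H$. This agrees with Eqn.~(25) of \cite{KKMP}, with no additional factor of $2$.

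We next compute the soft-fermion pole. We treat together all processes with one hard quark leg $f$
and two massless vector bosons, at least one of which is a photon. They have no hard poles. In
all-outgoing notation take $u=|p\rangle$, which has negative helicity. The Born amplitude
requires one boson $m$ of negative helicity and one boson $k$ of positive helicity, and \cite{MP}
\begin{equation}
\label{MHV}
M\propto\frac{\langle pm\rangle^2}{\langle pk\rangle\langle fk\rangle},\qquad
|M|^2\propto H_m\equiv\Big|\frac{p\cdot p_m}{p\cdot p_k}\Big| .
\end{equation}
The three-point factor in (\ref{res}) is non-zero only if the soft quark meets $m$. It cannot
meet $f$, because the remaining amplitude would contain only gluons and photons. The four-point
factor then requires the gluon of $h$ to have negative helicity, like the quark. So there is a
single channel, $\bar I=\{m\}$, with $\eta_I=-\eta_m$, and the sum rule (\ref{SR}) fixes its residue.

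For this gluon polarization the null rotation gives $\delta|j\rangle\propto|p\rangle$ and leaves
$|j]$ and $U$ unchanged. Only $\langle fk\rangle$ varies in (\ref{MHV}). We use
$p_f\cdot p_k=-x\,p\cdot p_m$ and $\sum_jp\cdot p_j=\sum_j(p\cdot p_j)v_j=0$ to obtain
\begin{equation*}
\frac{\D_fM}{M}=-\frac{\delta_fp_f\cdot p_k}{p_f\cdot p_k}
=\frac{(p\cdot p_k)(v_f-v_k)}{x\,p\cdot p_m}=\frac{v_m-v_f}{x}.
\end{equation*}
Here the $v_j$ are projected on the gluon polarization. The same holds with $f$ and $k$ exchanged,
and $\D_mM=0$. Hence $\D_jM=(v_m-v_j)M/x$ for all three legs, and
\begin{equation}
\label{Cdp}
R=\frac gx\sum_jT_j(v_j-v_m)M,\qquad
z\,C_{gq}(z)=g\sum_jT_j\Big[-\frac{v_j}{z}+\frac{v_m-v_j}{x-z}\Big]M .
\end{equation}

Let $\mathcal P_h$ project on the gluon helicity that has the sign of the quark helicity $h$. Define
\begin{equation}
\kappa_\parallel^\alpha(x)=2\pi g\,\mathrm{Re}\sum_h\mathcal P_h^{\alpha\beta}\,
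\big[t^c\Phi_F^{c\beta}(x,z=x)\big]_{hh},
\end{equation}
where colour is contracted as in $\chi^\dagger F\chi$. The same expression at $z=0$ equals
$\kappa^\alpha$. In the notation of \cite{KKMP}, $\kappa_\parallel$ corresponds to
$G_F(0,x)+\widetilde G_F(0,x)$ when $\kappa$ corresponds to $G_F(x,x)$. By parity both quark
helicities have the same hard factor. Eqn.~(\ref{Wpole}) then replaces $fH=f\sum_mH_m$ by
\begin{equation}
\label{SFP}
\frac{\kappa_\parallel^\alpha(x)}{x}\sum_m\eta_mH_m\sum_jw_j\,(v_j-v_m)^\alpha .
\end{equation}
For $qg\to\gamma q$ we have $v_\gamma=-2xq_\perp/\hat t$, $v_f=2xq_\perp/\hat u$,
$H_\gamma=-\hat t/\hat s$ and $H_b=-\hat s/\hat t$. Eqn.~(\ref{SFP}) becomes
\begin{equation}
\label{dpSFP}
2q^\alpha\kappa_\parallel^\alpha\Big[-\frac1{\hat s}+\frac{w_f}{\hat u}\,(H_\gamma-H_b)\Big]
=2q^\alpha\kappa_\parallel^\alpha\,\frac{\hat s-N_c^2\,\hat t}{(N_c^2-1)\,\hat s\hat t}.
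\end{equation}

Eqns.~(26) and (29) of \cite{KKMP}, which quote \cite{KK}, give the left-hand side of
(\ref{dpSFP}) with $H_\gamma+H_b$ in place of $H_\gamma-H_b$. The photon channel thus agrees in sign
and normalization, while the channel of the incoming gluon differs in sign. The published
expression is what we would obtain by giving both poles the same prescription. However, for a
quark fraction $x_q=x-z$ the two denominators are
\begin{equation}
(x_qp-q)^2+i0=-2x_q\,p\cdot q+i0,\qquad (x_qp+k')^2+i0=2x_q\,p\cdot k'+i0 ,
\end{equation}
so the prescriptions are opposite.

The residues in question can be checked without the sum rule. The terms with $w_f$ in
(\ref{dpSFP}) come from the colour ordering in which the gluon $g$ and the quark $a$ of the nucleon
are not adjacent. The five-point amplitude for this ordering is \cite{MP}
\begin{equation*}
\frac{[fk]^3[ak]}{[a\gamma][\gamma f][fg][gb][ba]} ,
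\end{equation*}
and it is finite in the collinear limit. Set $|g]=\sqrt z\,|p]$ and $|a]=\sqrt{x_q}\,|p]$, and
divide by the spinor normalization $\sqrt{x_q}$. For either choice of $k$ the result is proportional
to $1/(zx_q)$. The eikonal pole at $z=0$ fixes its ratio to the Born amplitude to be
$g(v_b-v_f)\,x/(zx_q)$, in agreement with (\ref{Cdp}). This ratio is the same in both channels, so
their relative sign comes only from the prescriptions. We conclude that (\ref{dpSFP}) should
replace the published coefficient, although we have not traced the difference to a step of
\cite{KK}.

\section{Drell-Yan process and photon pairs}

We now consider
\begin{equation}
N^\uparrow(p)+N(p')\to\gamma^*(q)+X\to\ell(l)+\bar\ell(q-l)+X,\qquad q^2=Q^2 .
\end{equation}
The only coloured hard leg is the incoming antiquark, with $w_b=1$, and the only pole is the gluon
pole. For one flavour, Eqn.~(\ref{SGP}) gives
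\begin{equation}
\label{DY}
W^{\mu\nu}\propto\int dx\,dy\,\bar f(y)\Big[f(x)-\kappa^\alpha(x)\frac{\partial}{\partial k'^\alpha}\Big]
\delta^4(xp+k'-q)\Big(-g^{\mu\nu}+\frac{p^\mu k'^\nu+p^\nu k'^\mu}{p\cdot k'}\Big)\Big|_{k'=yp'} .
\end{equation}
This is Eqn.~(26) of \cite{MZ}, with $\kappa=-T_F\tilde s/2$ in their conventions. It obeys
$q_\mu W^{\mu\nu}=0$ as a distribution in $q_\perp$, as stressed there.

After integration over $q_\perp$, the spin-dependent part is proportional to
$p^\mu\kappa^\nu+p^\nu\kappa^\mu$. It is not transverse to $q_0=xp+yp'$, and current conservation
does not require it to be, because the first moment $\langle q_\perp\rangle=-\kappa/f$ supplies the
missing term. Completing $xp^\mu$ to $xp^\mu-yp'^\mu$ gives the transverse structure of \cite{AT}.
Since $2xp=q_0+(xp-yp')$, this completion doubles the contraction with the lepton tensor.

For a colourless final state, Eqn.~(\ref{obs}) contains only $\sum_j\zeta_j\D_j$, which is a
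common null rotation of all outgoing particles. The quantities
\begin{equation}
\label{GJ}
Q^2,\qquad p\cdot q,\qquad \cos\theta=1-\frac{2p\cdot l}{p\cdot q},\qquad
l_\perp-\frac{p\cdot l}{p\cdot q}\,q_\perp=\frac Q2\sin\theta\;\hat l
\end{equation}
are invariant under it. Here $\theta$ and the transverse unit vector $\hat l$ are the angles in the
pair rest frame with the polar axis along $p$, that is, in the Gottfried-Jackson frame. The
$q_\perp$-integrated distribution in these variables therefore has no gluon-pole term.

If the polar axis is tilted by $\rho\,q_\perp/Q$, the Born distribution $1+\cos^2\theta$ acquires
the term $-\rho\sin2\theta\,\hat l^\alpha q^\alpha/Q$. Averaging over $q_\perp$ gives
\begin{equation}
A_{\rm DY}=\rho\,\frac{\sin2\theta}{Q(1+\cos^2\theta)}\,\frac{\hat l^\alpha\kappa^\alpha(x)}{f(x)} .
\end{equation}
The Collins-Soper frame has $\rho=1$, and we recover the result of \cite{ZM,MZ}.

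Finally, we consider the direct production of a photon pair, $q\bar q\to\gamma(l)\gamma(q-l)$, with
$\hat t=-2xp\cdot l$ and $\hat u=-Q^2-\hat t$. In the variables (\ref{GJ}) the gluon pole is again
absent, but there is now a soft-fermion pole. In (\ref{SFP}) both bosons are outgoing and
colourless, and the antiquark has $w_b=1$ and $v_b=0$. The Born factor
$f(\hat t/\hat u+\hat u/\hat t)$ is replaced by
$2l^\alpha\kappa_\parallel^\alpha(1/\hat u-1/\hat t)$. With $\hat t=-Q^2(1-\cos\theta)/2$, and summing
over the quarks and antiquarks $a$ of the polarized nucleon, we obtain
\begin{equation}
\label{diphoton}
A_{\gamma\gamma}=\frac{\sin2\theta}{Q(1+\cos^2\theta)}\;
\frac{\sum_ae_a^4\,f_{\bar a}(y)\,\hat l^\alpha\kappa_{\parallel a}^\alpha(x)}
{\sum_ae_a^4\,f_{\bar a}(y)\,f_a(x)},\qquad
x=\frac{Q^2}{2p\cdot q},\quad y=\frac{p\cdot q}{p\cdot p'} .
\end{equation}
This is the complete chiral-even SSA at leading order. It depends on the soft-fermion function
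alone, with no admixture of the Qiu-Sterman function. The measured asymmetry also contains a
chiral-odd term, in which the transversity multiplies a twist-3 function of the unpolarized
nucleon.

\section{Conclusions}

We have reduced the twist-3 distribution part of the hadron tensor to on-shell amplitudes for
every tree-level process of the class specified in Section~2. The two gluon-pole prescriptions
follow from the asymptotic states of the hard legs and multiply one universal correlator. The
diagrams without a pole remove the dependence on the contour gauge and do not add to the
asymmetry. The contact diagrams are themselves fixed by the residues. The gluon pole acts as a
null rotation of each coloured leg, so its contribution to a smooth observable follows from Born
events.

For direct photon production the formula confirms the known gluon pole and changes the sign of
one soft-fermion term. For photon pairs it gives the asymmetry (\ref{diphoton}). The derivation
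concerns tree-level coefficient functions at generic kinematics. It does not treat twist-3
fragmentation, and it does not prove factorization at higher orders in $\alpha_s$.

\end{document}
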